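# A short proof of the sum rule for the (1,p)-Laplacian on random walk spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Górny, Mazón and Toledo identified the $L^2$-subdifferential of the sum of a total variation and a $p$-energy belonging to two different random walks. We give a short proof of their theorem. Cut a function in $L^2$ at height 1: the large part has finite total variation and the small part has finite $p$-energy. One application of the Hahn–Banach theorem then splits the subdifferential. The argument works for all pairs of exponents $(q,p)$ in a range that we show to be optimal.

## 1. The theorem

### Setting

For $i=1,2$, let $m^i=(m^i_x)_{x\in X}$ be a random walk (a Markov kernel) on a measurable space $X$, with a $\sigma$-finite reversible measure $\nu_i$. Thus
$$\pi_i(dx,dy)=m^i_x(dy)\,\nu_i(dx)$$
is a symmetric measure on $X\times X$ with both marginals equal to $\nu_i$. Write $\nu=\nu_1$, and assume $d\nu_2=\mu\,d\nu$ with $\mu\in L^\infty(\nu)$. The norm, the inner product and all subdifferentials are those of $H=L^2(\nu)$.

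Put $\nabla u(x,y)=u(y)-u(x)$. For $1\le q,p<\infty$ define convex functionals $H\to[0,\infty]$ by
$$F(u)=\frac1{2q}\int|\nabla u|^q\,d\pi_1,\qquad G(u)=\frac1{2p}\int|\nabla u|^p\,d\pi_2,\qquad E=F+G.$$
The marginals of $\pi_1$ and $\pi_2$ are bounded by a multiple of $\nu$. So there is a constant $C$ such that
$$F(w)\le C\int|w|^q\,d\nu,\qquad G(w)\le C\int|w|^p\,d\nu\qquad(w\in H).\tag{1}$$

We define the operators as in [5]. For $q=1$, the 1-Laplacian is by definition $\Delta_1^{m^1}=-\partial F$. For $p>1$ and $\nabla u\in L^p(\pi_2)$, put
$$z_u=|\nabla u|^{p-2}\nabla u\in L^{p/(p-1)}(\pi_2),\qquad \Delta_p^{m^2}u(x)=\int z_u(x,y)\,m_x^2(dy).$$
This integral converges for $\nu_2$-a.e. $x$. The domain of the *operator* $\Delta_p^{m^2}$ consists of those $u$ for which, in addition, $u$ and $\Delta_p^{m^2}u$ lie in $L^2(\nu_2)$. Whenever $G(u)<\infty$, we write $Bu$ for the measurable function $-\mu\,\Delta_p^{m^2}u$, taken to be $0$ where $\mu=0$.

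An operator $A$ on $H$ is *completely accretive* [2] if
$$\int j(u-\hat u)\,d\nu\le\int j\big(u-\hat u+\lambda(v-\hat v)\big)\,d\nu$$
for all $v\in Au$, $\hat v\in A\hat u$, $\lambda>0$, and all convex lower semicontinuous $j:\mathbb R\to[0,\infty]$ with $j(0)=0$.

### What was known

**Theorem A** (Górny–Mazón–Toledo [5, Theorem 3.1]). *Let $q=1<p$ and $\mu\ge c>0$. Suppose that $\nu(X)<\infty$ or $p\ge2$. Then*
$$\partial(F+G)=-\Delta_1^{m^1}-\mu\,\Delta_p^{m^2},$$
*and this operator is completely accretive and has dense domain in $H$.*

By the Brezis–Kōmura theorem, this gives well-posedness of $u_t-\Delta_1^{m^1}u-\mu\Delta_p^{m^2}u\ni f$. The same paper treats $1<q\le2$ when $\nu(X)<\infty$, and $1<q\le\frac p{p-1}\le2\le p$ when $\nu(X)=\infty$ [5, Theorem 3.12]. It notes that the special case $\nu(X)<\infty$, $p,q\le2$ follows from a standard perturbation theorem [5, Remark 3.15].

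The only proof of the full theorem that I know is the original one. Given $v\in\partial E(u)$, it studies the residual $\eta=v-Bu$ in four stages:

1. It computes one-sided derivatives of the total variation, treating the set $\{\nabla u=0\}$ separately.
2. It deduces that $\eta\in L^\infty$.
3. It proves that $\eta\in L^2$. In infinite measure this needs a further estimate, in $L^1+L^2$.
4. It obtains $\eta\in\partial F(u)$ by approximation.

That proof also draws on a separate theorem about $\Delta_p$ [5, Theorem 2.18], and on the vector-field description and complete accretivity of $\Delta_1$ from [6, 7].

### What is new

We replace all four stages by the elementary inequality (2) below and the Hahn–Banach theorem. The total variation is never differentiated, the residual is never estimated, and no theory of the 1-Laplacian is needed. The proof gives more than Theorem A.

**Theorem B.** *Let $1\le q,p<\infty$. No positive lower bound on $\mu$ is assumed.*

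*(i) The sum rule $\partial E=\partial F+\partial G$ holds if*
$$\min(q,p)\le2,\qquad\text{and}\qquad \max(q,p)\ge2\ \text{ or }\ \nu(X)<\infty.\tag{S}$$

*(ii) Let $p>1$ and $u,v\in H$. Then $v\in\partial G(u)$ if and only if $G(u)<\infty$ and $v=Bu$.*

*(iii) The operator $\partial E$ is completely accretive and has dense domain.*

**Theorem B implies Theorem A.** Under the hypotheses of Theorem A, condition (S) holds and $\partial F=-\Delta_1^{m^1}$. Since $\mu$ is bounded above and below, $L^2(\nu_2)=H$ as sets, and $Bu\in H$ exactly when $\Delta_p^{m^2}u\in L^2(\nu_2)$. So (ii) says that $\partial G=-\mu\Delta_p^{m^2}$, including equality of domains. Now apply (i) and (iii). ∎

For $q>1$, part (ii) applied to the first walk gives $\partial F=-\Delta_q^{m^1}$. So we also recover [5, Theorem 3.12], with the restriction $q\le p/(p-1)$ relaxed to $q\le2$. Section 3 shows that (S) cannot be relaxed further. That section is not needed for Theorems A and B.

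## 2. Proof of Theorem B

Apart from basic integration theory, we use two textbook facts.

* **Hahn–Banach** [4, Ch. I, Lemma 2.1 and Proposition 5.2]. A convex function $H\to\mathbb R$ that is bounded above near $0$ has a subgradient at $0$.
* **Moreau regularisation** [3, Proposition 2.11]. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space. Then $\Phi_n(f)=\min_w\{\Phi(w)+\frac n2\|w-f\|^2\}$ is attained at a point of the domain of $\partial\Phi$. The function $\Phi_n$ is convex, has an $n$-Lipschitz gradient, and increases to $\Phi$ as $n\to\infty$.

### (i) The sum rule

We use only convexity and (1), so by symmetry we may assume $q\le p$. For $h\in H$ put
$$w_h=-h\,\mathbf 1_{\{|h|\le1\}},\qquad\text{so that}\qquad w_h+h=h\,\mathbf 1_{\{|h|>1\}}.$$
Since $q\le2$, we have $|w_h+h|^q\le h^2$. Also $|w_h|^p\le1$ always, and $|w_h|^p\le h^2$ if $p\ge2$. Hence (1) and (S) give a constant $C'$ with
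$$F(w_h+h)+G(w_h)\le C'\big(1+\|h\|^2\big)\qquad(h\in H).\tag{2}$$

The inclusion $\partial F+\partial G\subset\partial E$ follows by adding the defining inequalities. Conversely, let $v\in\partial E(u)$ and set
$$\varphi(h)=\inf_{w\in H}\big\{F(w+h)+G(w)-\langle v,w\rangle\big\}.$$
The expression in braces is jointly convex in $(w,h)$, so $\varphi$ is convex. The hypothesis $v\in\partial E(u)$ says that $\varphi(0)=E(u)-\langle v,u\rangle$, which is finite. Choosing $w=w_h$ gives
$$\varphi(h)\le C'\big(1+\|h\|^2\big)+\|v\|\,\|h\|.$$
Since $\varphi(h)+\varphi(-h)\ge2\varphi(0)$, the function $\varphi$ is real-valued. By Hahn–Banach it has a subgradient $a\in H$ at $0$. That is,
$$F(w+h)+G(w)-\langle v,w\rangle\ \ge\ F(u)+G(u)-\langle v,u\rangle+\langle a,h\rangle\qquad(w,h\in H).$$
Taking $w=u$ gives $a\in\partial F(u)$. Taking $h=u-w$ gives $v-a\in\partial G(u)$. ∎

### (ii) The subdifferential of $G$

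The set $V=\{G<\infty\}$ is a linear space, and it contains $L^1(\nu)\cap L^\infty(\nu)$ by (1). Outside $V$ the subdifferential is empty, so fix $u\in V$.

For $w\in V$, the convex function $t\mapsto G(u+tw)$ has derivative $\frac12\int z_u\nabla w\,d\pi_2$ at $0$, by dominated convergence. For $w\notin V$ we have $G(u+w)=\infty$. Therefore $v\in\partial G(u)$ if and only if
$$\langle v,w\rangle=\frac12\int z_u\,\nabla w\,d\pi_2\qquad\text{for all }w\in V.\tag{3}$$

It is equivalent to require (3) only for $w\in L^1\cap L^\infty$. Indeed, any $w\in V$ is the pointwise limit of the truncations
$$w_n=\operatorname{sign}(w)\min\{(|w|-1/n)^+,\,n\}\in L^1\cap L^\infty.$$
They satisfy $|w_n|\le|w|$ and $|\nabla w_n|\le|\nabla w|$, so dominated convergence applies to both sides of (3).

For $w\in L^1\cap L^\infty$, the function $z_u(x,y)w(x)$ is $\pi_2$-integrable by Hölder's inequality. Since $z_u$ is antisymmetric and $\pi_2$ is symmetric, the right side of (3) equals
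$$-\int z_u(x,y)\,w(x)\,d\pi_2=\int (Bu)\,w\,d\nu.$$
So (3) holds exactly when $v=Bu$ almost everywhere. ∎

### (iii) Complete accretivity and density

Let $v\in\partial E(u)$ and $\hat v\in\partial E(\hat u)$, and put $d=u-\hat u$ and $e=v-\hat v$. Let $T:\mathbb R\to\mathbb R$ be nondecreasing and 1-Lipschitz with $T(0)=0$, and put $k=T(d)\in H$. At each point $(x,y)$ we have $\nabla k=\theta\,\nabla d$ for some $\theta\in[0,1]$. Hence
$$\nabla(u-k)=(1-\theta)\nabla u+\theta\nabla\hat u,\qquad \nabla(\hat u+k)=\theta\nabla u+(1-\theta)\nabla\hat u.$$
The two subgradient inequalities, followed by convexity of $|\cdot|^q$ and $|\cdot|^p$, give
$$\langle e,T(d)\rangle\ \ge\ E(u)+E(\hat u)-E(u-k)-E(\hat u+k)\ \ge\ 0.\tag{4}$$

Now let $j$ be as in the definition of complete accretivity, with Moreau regularisations $j_n$. Since $0\le j_n(s)\le ns^2/2$, we have $j_n'(0)=0$, so (4) applies to $T=j_n'/n$. Thus, for $\lambda>0$,
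$$\int j(d+\lambda e)\,d\nu\ \ge\int j_n(d+\lambda e)\,d\nu\ \ge\int j_n(d)\,d\nu+\lambda\langle e,j_n'(d)\rangle\ \ge\int j_n(d)\,d\nu.$$
Monotone convergence gives complete accretivity.

Finally, $E$ is lower semicontinuous by Fatou's lemma. For $f\in L^1\cap L^\infty$, the minimiser $u_n$ of $E+\frac n2\|\cdot-f\|^2$ lies in the domain of $\partial E$ and satisfies $\frac n2\|u_n-f\|^2\le E(f)<\infty$. So $u_n\to f$. Since $L^1\cap L^\infty$ is dense in $H$, so is the domain of $\partial E$. ∎

This completes the proofs of Theorems A and B.

## 3. The range of exponents is optimal

**Proposition C.** *In each of the following cases there are two random walks with $\mu\equiv1$ for which $\partial E\ne\partial F+\partial G$:*

* *any $1\le q,p<2$, with $\nu(X)=\infty$;*
* *any $q,p>2$, with $\nu(X)$ finite or infinite, as desired.*

These are exactly the cases excluded by (S). In particular, the hypothesis "$\nu(X)<\infty$ or $p\ge2$" cannot be removed from Theorem A.

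*Proof.* Our spaces are disjoint unions of even cycles and copies of $\mathbb Z$, with edges coloured alternately 1 and 2. Let $m^i_x$ be the Dirac mass at the neighbour of $x$ along its edge of colour $i$. Give all vertices of a component the same mass $\omega$. The resulting measure $\nu$ is reversible for both walks. An edge $\{x,y\}$ contributes $\omega|u(y)-u(x)|^r/r$ to $E(u)$, where $r=q$ for colour 1 and $r=p$ for colour 2.

*The case $q=p=1$.* Take $X=\mathbb Z$, $\omega=1$ and $u(n)=2^{-|n|}$. Every $w\in\ell^2(\mathbb Z)$ vanishes at infinity, so
$$E(w)=\sum_n|w(n+1)-w(n)|\ge2w(0),$$
with equality for $w=u$. Hence $2\cdot\mathbf 1_{\{0\}}\in\partial E(u)$. On the other hand, for every $n$ the function $t\mapsto F(u+t\mathbf 1_{\{n\}})$ has derivative $\pm1$ at $0$. An element of $\partial F(u)$ would therefore have modulus 1 everywhere, which is impossible in $\ell^2$. So $\partial F(u)=\emptyset$.

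*The remaining cases.* By symmetry assume $p>1$. For $k\ge1$, put $t_k=2^{-k}$ if $q,p<2$, and $t_k=2^k$ if $q,p>2$. Let $X$ be the disjoint union of the cycles $C_k=\mathbb Z/4k\mathbb Z$, with vertex masses $\omega_k=(kt_k)^{-2}$.

For $r\in\{q,p\}$, put $s_{k,r}=t_k^{1/(r-1)}$ if $r>1$, and $s_{k,r}=0$ if $r=1$. Then $t_k$ is a subgradient of $|\cdot|^r/r$ at $s_{k,r}$, and $s_{k,r}^r=t_ks_{k,r}$. For $r>1$ we have $s_{k,r}/t_k=2^{-k|r-2|/(r-1)}$. So there is $\rho<1$ with $s_{k,r}\le\rho^kt_k$ for all $k$ and both values of $r$.

On $C_k$, set $u(0)=0$. Along each of the two arcs from $0$ to $2k$, let $u$ increase by $s_{k,r}$ across every edge with exponent $r$. This is consistent, because each arc has $k$ edges of each colour. Put $v=2t_k(\mathbf 1_{\{2k\}}-\mathbf 1_{\{0\}})$ on $C_k$. Then
$$\|u\|^2\le16\sum_k k\rho^{2k},\qquad E(u)\le4\sum_k\frac{\rho^k}k,\qquad\|v\|^2=8\sum_k\frac1{k^2},$$
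and all three are finite.

Let $w\in H$, and add the scalar subgradient inequalities over all edges. The linear terms telescope along each arc, giving
$$E(u+w)-E(u)\ \ge\ \sum_k2\omega_kt_k\big(w|_{C_k}(2k)-w|_{C_k}(0)\big)=\langle v,w\rangle.$$
So $v\in\partial E(u)$. But $|Bu|=t_k$ on all of $C_k$, so $\int|Bu|^2d\nu=4\sum_k1/k=\infty$. By Theorem B(ii), $\partial G(u)=\emptyset$.

The total mass $\sum_k4/(kt_k^2)$ is infinite when $q,p<2$ and finite when $q,p>2$. In the second case, adjoining a copy of $\mathbb Z$ on which $u=v=0$ gives an example of infinite mass. ∎

## 4. Remarks and attribution

**Two 1-Laplacians.** Theorem 3.8 of the arXiv version of [5] asserts the sum rule for $q=p=1$ with no restriction on $\nu(X)$. The example on $\mathbb Z$ shows that it fails in that generality. The sum rule does hold when $\nu(X)<\infty$, by Theorem B(i).

**Partitions of a random walk.** Inserting weights $0\le K(x,y)\le1$ into $F$ and $G$ preserves convexity and (1). So the proof of (i) also gives, unchanged, the sum rules of [5, Theorems 4.5 and 4.8].

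**Reversibility.** The definition of a random walk space in [5] asks only that $\nu_i$ be invariant. Reversibility is used there throughout, in the integration by parts formula. We used it only for $m^2$, and only in the last step of (ii); everywhere else invariance suffices. It cannot be omitted from Theorem A. On $\mathbb Z/3\mathbb Z$ with counting measure, take $m^1_x=\delta_x$, $m^2_x=\delta_{x+1}$ and $p=2$. Then $\partial E(u)(x)=u(x)-\frac12\big(u(x+1)+u(x-1)\big)$, whereas the formula in Theorem A would give $u(x)-u(x+1)$.

**Sources of the ideas.** Cutting at height 1 is the usual proof that $L^2\subset L^q+L^p$ for $q\le2\le p$. The function $\varphi$ is the perturbation function of convex duality [4, 8]. Inequality (2) is a quantitative form of $\operatorname{dom}F-\operatorname{dom}G=H$, a case of the qualification condition of Rockafellar [8] and Attouch–Brezis [1]. Because the bound is explicit, their theorems are not needed. The differentiation in (ii) is the standard one, also used in [5, Theorem 2.18]. The route to complete accretivity through (4) is due to Bénilan and Crandall [2]. The contributions of this note are the reduction of the sum rule to (2), the larger range (S), and the proof that this range is optimal.
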